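# A Lieb–Thirring inequality for the two-dimensional Pauli operator with an arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Kovařík proved a Lieb–Thirring inequality of order $\gamma\ge|\alpha|$ for the planar Pauli operator with flux $|\alpha|<1$. They assume that the scalar potential of the field is a bounded perturbation of $\alpha\ln(1+|x|)$, and their constants depend on that perturbation. We prove one inequality for all measure-valued fields, with a constant depending only on $\gamma$. For every field of constant sign its range of exponents $\gamma>0$ is optimal, endpoint included. For the fields of Frank and Kovařík we also obtain bounds below the critical exponent, for every flux.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, put $\bar\partial=\frac12(\partial_1+i\partial_2)$ and $\partial=\frac12(\partial_1-i\partial_2)$, and write $D_r(x)$ for open discs, with $D_r=D_r(0)$.

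A *magnetic field* is a real Radon measure $\mu=\mu_+-\mu_-$ with $|\mu(\{x\})|<2\pi$ for all $x$. Its total mass may be infinite. We use the following facts from Erdős and Vougalter [EV, §2]. There is $h\in L^1_{\rm loc}$ with $\Delta h=\mu$, and $e^{\pm2h}\in L^1_{\rm loc}$. The form
$$Q_h[\psi]=\|T\psi\|^2,\qquad T\psi=2e^{-h}\bar\partial(e^h\psi),$$
is closed on its maximal domain in $L^2(\mathbb R^2)$, and $\mathcal C_h=e^{-h}C_c^\infty$ is a form core.

Let $H_h$ be the associated operator. The Pauli operator is $P=H^+\oplus H^-$, where $H^+=H_{-h}$ and $H^-$ is the complex conjugate of $H_h$. We study $P-V$ with $V\ge0$, since adding a nonnegative potential only raises eigenvalues.

### Known results

Suppose that for some $\alpha\in\mathbb R$ and $R>0$,
$$K:=\exp\Big(2\operatorname{ess\,osc}\big[h-\alpha\ln(1+|x|/R)\big]\Big)<\infty. \tag{1}$$
Frank and Kovařík [FK] proved that for $|\alpha|<1$, $\gamma\ge|\alpha|$ and $\gamma>0$,
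$$\operatorname{Tr}(P-V)_-^\gamma\le C_{\alpha,\gamma}\Big(K^{1+\gamma}\!\int V^{1+\gamma}+\frac{K^{2+\gamma-|\alpha|}}{R^{2|\alpha|}}\int e^{-2(\operatorname{sgn}\alpha)(h-h_0)}V^{1+\gamma-|\alpha|}\Big). \tag{2}$$
Here $h_0$ is $h(0)$, or an essential upper or lower limit of $h$ at $0$. Condition (1) can fail for smooth, positive, integrable fields. Even for two fixed bumps of positive field, $K\to\infty$ as the bumps are moved apart.

For $\gamma\ge1$ and $d\mu=B\,dx$, bounds by $C\int(V^{1+\gamma}+bV^\gamma)$ are known. Erdős and Solovej [ES] have $b=\|B\|_\infty$. Sobolev [So] has a smeared majorant $b$ of $|B|$; the need for smearing was pointed out by Erdős [Er]. For three-dimensional fields of constant direction, Shen [Sh] uses local $L^p$ averages of $B$ with $p>1$.

Baur and Kovařík [BK] bound the number of eigenvalues, for decaying fields of any flux, by mixed and logarithmically weighted norms of $V$. They record $\gamma\ge\min\{1,|\alpha|\}$, $\gamma>0$, as the known range for Lieb–Thirring inequalities.

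### New results

Define
$$\Omega_\pm(x,r)=\exp\Big(2\int_0^r\min\Big\{1,\frac{\mu_\pm(D_s(x))}{2\pi}\Big\}\frac{ds}{s}\Big),\qquad a_\pm=\min\Big\{1,\frac{\mu_\pm(\mathbb R^2)}{2\pi}\Big\}.$$

**Theorem 1.** For every $\gamma>0$ there is $C_\gamma$, depending only on $\gamma$, such that for every magnetic field with $a_\pm\le\gamma$ and every measurable $V\ge0$,
$$\operatorname{Tr}(H^\mp-V)_-^\gamma\le C_\gamma\int_{\{V>0\}}V(x)^{1+\gamma}\,\Omega_\pm\big(x,V(x)^{-1/2}\big)\,dx .$$
The two choices of sign are separate statements. For $\gamma\ge1$ there is no condition on the field.

In all our bounds, finiteness of the right side implies that $V$ is infinitesimally form bounded, and the operator is the form sum.

**Corollary 2.** The following hold with constants depending only on $\gamma$.

(a) If $0<\beta<1$, $\mu_\pm(\mathbb R^2)\le2\pi\beta$ for both signs, and $\gamma\ge\beta$, then
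$$\operatorname{Tr}(P-V)_-^\gamma\le C_\gamma\Big(\int V^{1+\gamma}dx+\frac1{2\pi\beta}\iint\frac{V(x)^{1+\gamma-\beta}}{|x-y|^{2\beta}}\,d|\mu|(y)\,dx\Big).$$

(b) Let $\mathcal M\mu(x)=\sup_{r>0}|\mu|(D_r(x))/(\pi r^2)$ be the Hardy–Littlewood maximal function. For every field and $\gamma\ge1$,
$$\operatorname{Tr}(P-V)_-^\gamma\le C_\gamma\int\big(V^{1+\gamma}+(\mathcal M\mu)\,V^\gamma\big)\,dx .$$

For a field of constant sign and flux $0<|\alpha|<1$, part (a) covers the full range $\gamma\ge|\alpha|$ of (2), without assumption (1) and without $K$. Part (b) contains the Erdős–Solovej bound and uses only $L^1$ averages of the field.

Let $E_1\le E_2\le\dots$ be the negative eigenvalues of $P-V$.

**Theorem 3.** Assume (1) with any $\alpha\in\mathbb R$. Let $k\ge0$ be an integer, $\beta=\min\{1,(|\alpha|-k)_+\}$, $\gamma\ge\beta$ and $\gamma>0$. Put
$$\mathcal I=\int(KV)^{1+\gamma}dx+\int(R+|x|)^{-2\beta}(KV)^{1+\gamma-\beta}dx .$$

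(a) We have $\sum_{j>k}|E_j|^\gamma\le C_{\alpha,\gamma}\,\mathcal I$. In particular, for **every** $\gamma>0$,
$$\sum_{j>\lceil|\alpha|\rceil}|E_j|^\gamma\le C_{\alpha,\gamma}K^{1+\gamma}\int V^{1+\gamma}dx .$$

(b) If $|\alpha|>1$ and $k=\lceil|\alpha|\rceil-1$, so that $\beta=|\alpha|-k$, then
$$\operatorname{Tr}(P-V)_-^\gamma\le C_{\alpha,\gamma}\Big[\mathcal I+\Big(\int\frac{R^{2\beta}KV}{(R+|x|)^{2+2\beta}}\,dx\Big)^\gamma\Big].$$

The case $k=0$ of (a) implies (2), because $(1+|x|/R)^{-2|\alpha|}\le Ke^{-2(\operatorname{sgn}\alpha)(h-h_0)}$. The new cases of Theorem 3 are those with $k\ge1$.

Call an upper bound *local* if it has the form $\int F(x,V(x))\,dx$ with $F(\cdot,0)=0$ and $F(\cdot,1)\in L^1_{\rm loc}$. The function $F$ may depend on the field in any way.

**Theorem 4.**

(a) For any field $\mu\ge0$ and $0<\gamma<a_+$, no local bound on $|E_1|^\gamma$ holds.

(b) In the setting of Theorem 3, no local bound on $|E_{k+1}|^\gamma$ holds for $0<\gamma<\beta$.

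We do not claim sharp numerical constants. For an individual sign-changing field, cancellation can lower the threshold of Theorem 1; see Theorem 3 and Remark 9.

**Method.** The proof replaces the radial reduction of [FK] by a pointwise estimate, derived from Berndtsson's proof [Be] of the Ohsawa–Takegoshi theorem. We combine it with a length scale adapted to the potential, in the tradition of the covering arguments in [Fe, We, Sh].

## 2. Conventions

For $\tau>0$, let $N_h(V,\tau)$ be the supremum of the dimensions of subspaces of $\mathcal C_h$ whose nonzero elements satisfy
$$Q_h[\psi]+\tau\|\psi\|^2<\int V|\psi|^2 .$$
Put
$$S_h^\gamma(V)=\gamma\int_0^\infty\tau^{\gamma-1}N_h(V,\tau)\,d\tau .$$

If $V$ is infinitesimally form bounded, the core may be replaced by the full form domain, and $S_h^\gamma(V)=\operatorname{Tr}(H_h-V)_-^\gamma$ by the min–max principle.

If $S_h^\gamma(\lambda V)<\infty$ for all $\lambda\ge1$, then $N_h(\lambda V,\tau)=0$ for large $\tau$, so $V$ is infinitesimally form bounded. The right side of Theorem 1 grows by at most a factor $\lambda^{1+\gamma}$ under $V\mapsto\lambda V$. It therefore suffices to bound $S_h^\gamma(V)$. The statement for $H^+$ follows on replacing $h$ by $-h$.

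Write $\Omega=\Omega_+$, $a=a_+$ and $n(x,s)=\mu_+(D_s(x))/2\pi$. By the definition of $\Omega$ and by Fubini's theorem,
$$1\le\Omega(x,s)\le\Omega(x,t)\le(t/s)^{2a}\,\Omega(x,s)\qquad(s\le t), \tag{3}$$
$$\int_0^r n(x,s)\frac{ds}s=\frac1{2\pi}\int\ln_+\frac r{|x-w|}\,d\mu_+(w). \tag{4}$$
The right side of (4) is locally integrable in $x$. Hence, for almost every $x$, it is finite for all $r$.

## 3. A pointwise estimate

The first lemma is the one-variable form of Berndtsson's argument [Be]. We include the proof.

**Lemma 5.** Let $g$ be subharmonic in $D_r$, $\varphi\in C_c^\infty(D_r)$ and $0<\varepsilon<1$. Then
$$\pi|\varphi(0)|^2e^{2g(0)}\le\frac5\varepsilon\int\Big(\frac r{|z|}\Big)^{2\varepsilon}|\bar\partial\varphi|^2e^{2g}.$$

*Proof.* By scaling, take $r=1$. Radial mollifications of $g$ are subharmonic and decrease pointwise to $g$, so we may assume $g$ is smooth.

Put $u=e^g\varphi$, $F=e^g\bar\partial\varphi$ and $G=e^{-g}\partial(e^{2g}\varphi)$. Differentiation gives
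$$\partial\bar\partial|u|^2=2\operatorname{Re}\partial(\bar uF)-|F|^2+|G|^2+2(\partial\bar\partial g)|u|^2\ \ge\ 2\operatorname{Re}\partial(\bar uF)-|F|^2 .$$
Let $w=-\ln|z|^2+(1-|z|^{2\varepsilon})/\varepsilon$. In $D_1$,
$$0\le w\le\varepsilon^{-1}|z|^{-2\varepsilon},\qquad|\partial w|\le2/|z|,\qquad-\partial\bar\partial w=\pi\delta_0+\varepsilon|z|^{2\varepsilon-2}.$$
Multiply the differential inequality by $w$ and integrate by parts:
$$\pi|u(0)|^2+\varepsilon\int|z|^{2\varepsilon-2}|u|^2\le\int w|F|^2+4\int\frac{|u||F|}{|z|}.$$
The claim follows from $4|u||F|/|z|\le\varepsilon|z|^{2\varepsilon-2}|u|^2+4\varepsilon^{-1}|z|^{-2\varepsilon}|F|^2$. ∎

From here through §5.2 we fix $0<\gamma\le1$ with $a\le\gamma$, and $C$ denotes constants depending only on $\gamma$. Define
$$\Gamma_r(x,y)=\mathbf 1_{\{|x-y|<r\}}\Big(\frac r{|x-y|}\Big)^{\gamma/2}\Omega(x,|x-y|).$$
This kernel is nondecreasing in $r$.

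**Lemma 6.** For almost every $x$, all $r>0$ and all $\psi\in\mathcal C_h$,
$$|\psi(x)|^2\le C\int\Gamma_r(x,y)|T\psi(y)|^2dy+C\,\frac{\Omega(x,r)}{r^2}\int_{D_r(x)}|\psi|^2. \tag{5}$$

*Proof.* Let $x$ be a Lebesgue point of $h$ at which (4) is finite.

Suppose first that $n(x,r)\le1$. Put
$$U(y)=\frac1{2\pi}\int_{D_r(x)}\ln|y-w|\,d\mu_+(w).$$
In $D_r(x)$ we have $\Delta(U-h)=\mu_-\ge0$. So $U-h$ agrees there almost everywhere with a subharmonic function $g$. Taking limits of disc averages gives $g(x)=U(x)-h(x)$.

For $t=|x-y|<r$, identity (4) gives
$$U(y)-U(x)\le\frac1{2\pi}\int_{D_r(x)}\ln\Big(1+\frac t{|x-w|}\Big)d\mu_+(w)\le\ln2+\int_0^tn(x,s)\frac{ds}s .$$
Hence $e^{2U(y)-2U(x)}\le4\,\Omega(x,|x-y|)$.

Choose $\zeta\in C_c^\infty(D_r(x))$ with $0\le\zeta\le1$, $\zeta=1$ on $D_{r/2}(x)$ and $|\nabla\zeta|\le C/r$. Apply Lemma 5, centred at $x$, to $\varphi=\zeta e^h\psi$ with $\varepsilon=\gamma/4$. Since
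$$e^{g(x)}|\varphi(x)|=e^{U(x)}|\psi(x)|,\qquad e^g|\bar\partial\varphi|\le e^U\big(|T\psi|+|\nabla\zeta||\psi|\big),$$
we obtain (5).

If $n(x,r)>1$, let $\sigma=\sup\{s:n(x,s)\le1\}\le r$. Then $\sigma>0$ because (4) is finite, and $n(x,\sigma)\le1$ because the discs are open. Apply the first case with radius $\sigma$, and use $\Gamma_\sigma\le\Gamma_r$ and $\sigma^{-2}\Omega(x,\sigma)=r^{-2}\Omega(x,r)$. ∎

We also need a version for families $\psi_1,\dots,\psi_N\in\mathcal C_h$. Put
$$\rho=\sum_j|\psi_j|^2,\qquad\eta=\sum_j|T\psi_j|^2 .$$
Suppose $\int_{D_r(x)}|\sum_j c_j\psi_j|^2\le\Lambda$ for all unit vectors $c\in\mathbb C^N$. Then
$$\rho(x)\le C\int\Gamma_r(x,y)\,\eta(y)\,dy+C\Lambda r^{-2}\Omega(x,r). \tag{6}$$
Indeed, if $\rho(x)>0$, apply (5) to $\psi=\rho(x)^{-1/2}\sum_j\overline{\psi_j(x)}\,\psi_j$. It satisfies $|\psi(x)|^2=\rho(x)$ and $|T\psi|^2\le\eta$.

## 4. A length scale

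Define the measure
$$dm=\mathbf 1_{\{V>0\}}V^{1+\gamma}\,\Omega(x,V^{-1/2})\,dx,\qquad M=m(\mathbb R^2).$$
We may assume $0<M<\infty$. Our goal is $S_h^\gamma(V)\le CM$.

**Lemma 7.** Let $D=D_t(y)$ and $s=t^{2\gamma}m(D)$. Then
$$\int_DV(x)\,\Omega(x,t)\,dx\le C(s+\sqrt s). \tag{7}$$
If $\gamma<1$, then also
$$\int_D\Omega(x,t)\,dx\le Ct^2. \tag{8}$$

*Proof.* Let $b=\min\{1,n(y,2t)\}$, so that $b\le a\le\gamma$.

If $0<b<1$, let $\nu$ be the probability measure $\mu_+|_{D_{2t}(y)}/(2\pi b)$. By (4) and Jensen's inequality (used similarly in [EV]),
$$\Omega(x,t)\le\int\max\{1,(t/|x-w|)^{2b}\}\,d\nu(w)\qquad(x\in D).$$
Integrating over $D$ gives
$$\int_D\Omega(x,t)\,dx\le\pi t^2+\int_{D_t}\big((t/|z|)^{2b}-1\big)=\frac{\pi t^2}{1-b}. \tag{9}$$
This is trivially true for $b=0$ as well, and it proves (8).

For (7), put $v=t^2V$ and $d\omega=t^{-2}\Omega(x,t)\,dx$ on $D$. The left side of (7) is $\int v\,d\omega$, and
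$$t^{2\gamma}dm=v^{1+\gamma}\,\frac{\Omega(x,t/\sqrt v)}{\Omega(x,t)}\,d\omega .$$

Where $v\ge1$, the quotient is at least $v^{-\gamma}$ by (3). Hence $\int_{\{v\ge1\}}v\,d\omega\le s$.

Where $0<v<1$, the quotient is at least $v^{-b}/9$. This is trivial if $v\ge1/9$. Otherwise it follows from $n(x,r)\ge b$ for $r\ge3t$. With $\kappa=1-b\ge\gamma-b$ we obtain
$$\int_{\{v<1\}}v^{1+\kappa}d\omega\le9s .$$
If $\kappa=0$ we are done. Otherwise Hölder's inequality and (9) give
$$\int_{\{v<1\}}v\,d\omega\le(9s)^{1/(1+\kappa)}(\pi/\kappa)^{\kappa/(1+\kappa)}\le C(s+\sqrt s),$$
uniformly in $\kappa\in(0,1]$. ∎

Let $\delta\in(0,1)$, to be chosen depending only on $\gamma$. Until it is chosen, constants do not depend on it. Define $L(x)>0$ as the unique solution of
$$L(x)^{2\gamma}\,m\big(D_{L(x)}(x)\big)=\delta .$$
It exists because $m$ is absolutely continuous and nonzero. Note that $L\ge(\delta/M)^{1/(2\gamma)}$.

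**Lemma 8.** The function $L$ is $1$-Lipschitz, and $\int L^{-2-2\gamma}dx\le CM/\delta$.

*Proof.* The inclusion $D_{L(x)}(x)\subset D_{L(x)+|x-y|}(y)$ gives $L(y)\le L(x)+|x-y|$. Since $M<\infty$, we also have $L(x)\to\infty$ as $|x|\to\infty$.

Set $X_1=\mathbb R^2$. As long as the closed set $X_j$ is nonempty, choose a minimizer $x_j$ of $L$ on $X_j$, put $L_j=L(x_j)$, and let
$$X_{j+1}=\{x\in X_j:\ |x-x_j|\ge L(x)+L_j\}.$$
The discs $D_{L_j}(x_j)$ are disjoint, so $\sum_jL_j^{-2\gamma}\le M/\delta$.

Thus either the process stops or $L_j\to\infty$. In both cases every $x$ lies in some $X_j\setminus X_{j+1}$. For this $j$ we have $L(x)\ge L_j$ and $|x-x_j|<2L(x)$. Therefore
$$\int L^{-2-2\gamma}\le\sum_j\int\max\{L_j,\tfrac12|x-x_j|\}^{-2-2\gamma}dx=C\sum_jL_j^{-2\gamma}\le CM/\delta.\qquad∎$$

Put $\ell=L/2$. The Lipschitz property gives
$$|x-y|<\ell(x)\quad\Longrightarrow\quad\ell(x)<L(y)<3\ell(x). \tag{10}$$

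We record five consequences. With $t_j=2^{-j}r$,
$$\Gamma_r(x,y)\le\sum_{j\ge0}2^{(j+1)\gamma/2}\,\Omega(x,t_j)\,\mathbf 1_{D_{t_j}(y)}(x).$$
For $r=L(y)$ we have $t_j^{2\gamma}m(D_{t_j}(y))\le4^{-\gamma j}\delta$. So (10) and (7) give, for every $y$,
$$\int V(x)\Gamma_{\ell(x)}(x,y)\,dx\le\int V(x)\Gamma_{L(y)}(x,y)\,dx\le C\sqrt\delta\sum_{j\ge0}2^{-\gamma j/2}\le C\sqrt\delta. \tag{11}$$
The same decomposition and (8) give
$$\int\Gamma_r(x,y)\,dx\le Cr^2\qquad(\gamma<1,\ r>0). \tag{12}$$
By (10) and (7) with $t=L(y)$,
$$\int_{\{x:\,|x-y|<\ell(x)\}}V(x)\,\Omega(x,\ell(x))\,dx\le C\sqrt\delta. \tag{13}$$

In the next two integrals, insert $1=(\pi\ell(x)^2)^{-1}\int_{D_{\ell(x)}(x)}dy$, exchange the order of integration, and use (10). Then (13) and (8), respectively, together with Lemma 8, give
$$\int V\ell^{-2\gamma}\,\Omega(x,\ell(x))\,dx\le C\int L(y)^{-2-2\gamma}dy\le CM/\delta, \tag{14}$$
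$$\int L^{-2-2\gamma}\,\Omega(x,\ell(x))\,dx\le C\int L(y)^{-2-2\gamma}dy\le CM/\delta\qquad(\gamma<1). \tag{15}$$

## 5. Proofs of Theorem 1 and Corollary 2

### 5.1. The case $\gamma=1$

Let $\psi_1,\dots,\psi_N\in\mathcal C_h$ be orthonormal in $L^2$. Use (6) with $r=\ell(x)$ and $\Lambda=1$, multiply by $V(x)$ and integrate. By (11) and (14),
$$\int V\rho\le C\sqrt\delta\int\eta+CM/\delta .$$
Fix $\delta$ with $C\sqrt\delta\le1$. Then
$$\sum_j\Big(Q_h[\psi_j]-\int V|\psi_j|^2\Big)\ge-CM .$$
The case $N=1$, applied to multiples of $V$, gives infinitesimal form boundedness. The variational principle for eigenvalue sums then gives $S_h^1(V)\le CM$.

### 5.2. The case $\gamma<1$

Use (5) with $r=\ell(x)$, multiply by $V(x)$ and integrate. By (10), (11) and (13),
$$\int V|\psi|^2\le C\sqrt\delta\Big(Q_h[\psi]+\int L^{-2}|\psi|^2\Big).$$
Fix $\delta$ with $C\sqrt\delta\le\frac12$. Then
$$N_h(V,\tau)\le N_h(L^{-2},2\tau).$$

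Take an $N$-dimensional subspace as in the definition of $N_h(L^{-2},2\tau)$. Choose a basis $\psi_1,\dots,\psi_N$ that is orthonormal in $L^2(\mathbb R^2,L^{-2}dx)$. Then $Q_h[\psi_j]+2\tau\|\psi_j\|^2<1$, so
$$\int\eta\le N,\qquad\tau\int\rho\le N/2,\qquad\int L^{-2}\rho=N .$$
With $A_\tau=\{L^{-2}>\tau\}$, it follows that
$$N/2\le\int_{A_\tau}L^{-2}\rho. \tag{16}$$

Let $0<\theta<1$. By (10), estimate (6) applies with $r=\theta\ell(x)$ and $\Lambda=9\ell(x)^2$. It gives
$$\rho(x)\le C\int\Gamma_{\theta\ell(x)}(x,y)\,\eta(y)\,dy+C\theta^{-2}\Omega(x,\ell(x)).$$
By (10) and (12),
$$\int L(x)^{-2}\Gamma_{\theta\ell(x)}(x,y)\,dx\le CL(y)^{-2}\int\Gamma_{\theta L(y)}(x,y)\,dx\le C\theta^2 .$$
Inserting these bounds in (16) gives
$$N/2\le C\theta^2N+C\theta^{-2}\int_{A_\tau}L^{-2}\,\Omega(x,\ell(x))\,dx .$$
Fix $\theta$ with $C\theta^2\le\frac14$. We conclude that
$$N_h(V,\tau)\le C\int_{A_\tau}L^{-2}\,\Omega(x,\ell(x))\,dx .$$
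Integrating against $\gamma\tau^{\gamma-1}d\tau$ and using (15),
$$S_h^\gamma(V)\le C\int L^{-2-2\gamma}\,\Omega(x,\ell(x))\,dx\le CM .$$

### 5.3. The case $\gamma>1$

We use the Aizenman–Lieb argument [AL]. By (3), the function $v\mapsto v\,\Omega(x,v^{-1/2})$ is nondecreasing. Hence §5.1 gives
$$\begin{aligned}S_h^\gamma(V)&\le\gamma(\gamma-1)\int_0^\infty\tau^{\gamma-2}S_h^1\big((V-\tau)_+\big)\,d\tau\\&\le C_1\int_{\{V>0\}}V\,\Omega(x,V^{-1/2})\;\gamma(\gamma-1)\int_0^V\tau^{\gamma-2}(V-\tau)\,d\tau\,dx\\&=C_1\int_{\{V>0\}}V^{1+\gamma}\,\Omega(x,V^{-1/2})\,dx .\end{aligned}$$
This completes the proof of Theorem 1. ∎

### 5.4. Proof of Corollary 2

(a) The measures $\mu_\pm/(2\pi\beta)$ have mass at most one. By (4) and Jensen's inequality,
$$\Omega_\pm(x,r)\le1+\frac{r^{2\beta}}{2\pi\beta}\int\frac{d\mu_\pm(y)}{|x-y|^{2\beta}} .$$

(b) We have $\mu_\pm(D_s(x))/2\pi\le\frac12s^2\mathcal M\mu(x)$. Integrating in $s$ gives
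$$\Omega_\pm(x,r)\le e\max\{1,\tfrac12r^2\mathcal M\mu(x)\}.$$

In each case, put $r=V(x)^{-1/2}$ and add the two inequalities of Theorem 1. ∎

## 6. Proof of Theorem 3

Constants now depend on $\alpha$ and $\gamma$.

**Step 1: reduction to model fields.** As in [FK, §2], if $\exp(2\operatorname{ess\,osc}(h-h'))\le K$, then
$$N_{\pm h}(V,\tau)\le N_{\pm h'}(KV,\tau). \tag{17}$$
To see this for the upper sign, add a constant to $h'$ so that $e^{-2h'}\le e^{-2h}\le Ke^{-2h'}$. Then compare the forms term by term on $e^{-h}\varphi$ and $e^{-h'}\varphi$. The lower sign is treated in the same way.

By (17), scaling and the symmetry $h\mapsto-h$, we may assume $R=K=1$, $\alpha\ge0$ and $h=h_\alpha$, where $h_\kappa=\kappa\ln(1+|x|)$. We may also assume $k\le\lceil\alpha\rceil$ and $\mathcal I<\infty$. Write $N_\kappa=N_{h_\kappa}$.

Since $\nabla h_\kappa$ is bounded, the form norm of $H_{h_\kappa}$ is equivalent to the $H^1$ norm. So $V\in L^{1+\gamma}$ is infinitesimally form bounded for each model operator, and by (17) for the original one.

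**Step 2: bounds for the model fields.** We have $\Delta h_\kappa=\kappa|x|^{-1}(1+|x|)^{-2}$, with total mass $2\pi\kappa$. If $\kappa\le0$, then $\Omega\equiv1$.

If $\kappa>0$, put $d=1+|x|$. Since $\int_{D_s(x)}|y|^{-1}dy\le2\pi s$, we have $n(x,s)\le4\kappa s/d$ for $s\le d/2$. By (3),
$$\Omega(x,r)\le e^{4\kappa}\max\{1,\,2r/d\}^{2\min\{1,\kappa\}} .$$
Theorem 1 therefore gives
$$S^\gamma_{h_{\alpha-k}}(V)+S^\gamma_{h_0}(V)+S^\gamma_{h_{-\alpha}}(V)\le C\,\mathcal I, \tag{18}$$
where $h_0\equiv0$ is the model potential with $\kappa=0$.

**Step 3: removing $k$ units of flux.** Finitely many angular momentum channels are split off in [FK, BK]. We use a Bergman projection for the same purpose.

Put $w_\kappa=(1+|z|)^{-2\kappa}$ and
$$q_\kappa[\varphi]=\int w_\kappa\big(4|\bar\partial\varphi|^2+\tau|\varphi|^2\big).$$
For $\varphi\in C_c^\infty$, let $f$ be the orthogonal projection of $\varphi|_{D_2}$ onto the holomorphic functions in $L^2(D_2)$. Write
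$$A_0=\|\varphi\|_{L^2(D_2)},\qquad A_1=\|\bar\partial\varphi\|_{L^2(D_2)}.$$
The function $u=(\pi z)^{-1}*(\mathbf 1_{D_2}\bar\partial\varphi)$ satisfies $\|u\|_{L^2(D_2)}\le CA_1$ by Young's inequality, and $\varphi-u$ is holomorphic in $D_2$. Hence
$$\|\varphi-f\|_{L^2(D_2)}\le\min\{A_0,\,CA_1\}.$$

Let $p$ be the Taylor polynomial of $f$ at $0$ of degree less than $k$, with $p=0$ if $k=0$. Fix $\zeta\in C_c^\infty(D_2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{D_1}$. Define
$$\chi=\zeta(\varphi-f),\qquad\varphi_1=z^{-k}(\varphi-\chi-p),\qquad\text{so that}\quad\varphi=z^k\varphi_1+\chi+p .$$
These functions depend linearly on $\varphi$ and have the following properties.

- We have $\chi\in C_c^\infty(D_2)$, $\|\chi\|\le A_0$ and $\|\bar\partial\chi\|\le CA_1$.
- By Cauchy's estimates, $|p(z)|\le CA_0(1+|z|)^{k-1}$.
- The function $\varphi_1$ is smooth. Near $\overline{D_1}$ it equals the holomorphic function $z^{-k}(f-p)$, so $|\varphi_1|\le CA_0$ on $D_1$ by the maximum principle.

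For $|z|\ge1$ we have $w_{\alpha-k}|z|^{-2k}\le4^kw_\alpha$. If $p=0$ or $\alpha>k$, we also have $\int w_\alpha|p|^2\le CA_0^2$. In either of these cases, therefore,
$$q_{\alpha-k}[\varphi_1]+q_0[\chi]\le Cq_\alpha[\varphi], \tag{19}$$
with $C$ independent of $\tau$. In particular $e^{-h_{\alpha-k}}\varphi_1$ lies in the form domain of $H_{h_{\alpha-k}}$.

Since $|z|^{2k}w_\alpha\le w_{\alpha-k}$ and $w_\alpha\le1$,
$$\int Vw_\alpha|\varphi|^2\le3\int Vw_{\alpha-k}|\varphi_1|^2+3\int V|\chi|^2+3\int Vw_\alpha|p|^2. \tag{20}$$

**Step 4: part (a).** Consider a subspace whose nonzero elements satisfy $q_\alpha[\varphi]<\int Vw_\alpha|\varphi|^2$. The condition $p=0$ lowers its dimension by at most $k$. For the remaining $\varphi\ne0$, (19) and (20) give
$$q_{\alpha-k}[\varphi_1]+q_0[\chi]<C\int V\big(w_{\alpha-k}|\varphi_1|^2+|\chi|^2\big). \tag{21}$$
The inequality is strict, so $\varphi\mapsto(\varphi_1,\chi)$ is injective there. The min–max principle for the direct sum gives
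$$N_\alpha(V,\tau)\le k+N_{\alpha-k}(CV,\tau)+N_0(CV,\tau). \tag{22}$$
Part (a) follows from (18), (22) and the identity
$$\sum_{j>k}|E_j|^\gamma=\gamma\int_0^\infty\tau^{\gamma-1}\big(N_\alpha(V,\tau)+N_{-\alpha}(V,\tau)-k\big)_+d\tau .$$

**Step 5: part (b).** Here $\alpha-k=\beta>0$, so (19) holds for all $\varphi$. Put $J=\int(1+|z|)^{-2-2\beta}V$. The last term of (20) is at most $C'J\int w_\alpha|\varphi|^2$, which is at most $\frac12q_\alpha[\varphi]$ when $\tau\ge2C'J$.

For such $\tau$, (21) holds without the condition $p=0$, and so (22) holds without the term $k$. Integrating in $\tau$ gives
$$\operatorname{Tr}(P-V)_-^\gamma\le C\mathcal I+k\,(2C'J)^\gamma.\qquad∎$$

**Remark 9.** Let $B\in L^1$ be any field with flux $\alpha=\frac1{2\pi}\int B$, and let $|\alpha|<\beta<1$. By density, $B=B_0+B_1$ with $B_0\in C_c^\infty$, $\int B_0=0$ and $\|B_1\|_1\le2\pi\beta$. The logarithmic potential of $B_0$ is bounded. By (17), Corollary 2(a) therefore holds for $B$ and all $\gamma\ge\beta$, with $|B_1|\,dy$ in place of $d|\mu|$ and a constant that also depends on $B_0$. No condition like (1) is needed.

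## 7. Proof of Theorem 4

Let $V_t$ be the indicator function of a union of discs of radius $t$ about finitely many fixed Lebesgue points of $F(\cdot,1)$. A local bound for $V_t$ is $O(t^2)$ as $t\to0$. It thus suffices to show that the eigenvalue in question is at most $-ct^{2/b}$ for some $b>\gamma$.

Fix $\zeta\in C_c^\infty(D_1)$ with $\zeta=1$ on $D_{1/2}$. Constants below do not depend on $t$ or on the large radius $r$.

**(a)** Choose $\gamma<b<a_+$ and a compactly supported measure $0\le\mu_1\le\mu$ of mass $2\pi b$. Let $U=\frac1{2\pi}\ln|\cdot|*\mu_1$. Then $h$ and $g=h-U$ have subharmonic representatives. After a translation, $0$ is a Lebesgue point of $F(\cdot,1)$ and $g(0)>-\infty$. Let $V_t=\mathbf 1_{D_t}$.

By Lemma 5 with $\varepsilon=1-b$ and the Riesz representation theorem, there is $G$ such that
$$\varphi(0)=\int G\,\bar\partial\varphi\quad\text{for all }\varphi\in C_c^\infty(D_r),\qquad\int_{D_r}|G|^2|z|^{2-2b}e^{-2g}\le Cr^{2-2b}.$$
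By the Cauchy–Schwarz inequality $G\in L^1(D_r)$, and $\bar\partial G=-\delta_0$. Thus $f=-\pi zG$ is holomorphic in $D_r$, $f(0)=1$, and
$$\int_{D_r}|f|^2|z|^{-2b}e^{-2g}\le Cr^{2-2b}.$$

Outside a fixed disc $D_{r_0}$ we have $e^{-2U}\le C|z|^{-2b}$. On $D_{r_0}$, the mean value inequality gives $|f|^2\le Cr^{2-2b}$, because $g$ is bounded above on $D_{2r_0}$. Since $e^{-2h}\in L^1_{\rm loc}$, it follows that
$$\int_{D_r}|f|^2e^{-2h}\le Cr^{2-2b}.$$

The function $\psi=\zeta(z/r)fe^{-h}$ therefore satisfies
$$\|\psi\|^2\le Cr^{2-2b},\qquad Q_h[\psi]\le Cr^{-2b},\qquad\int V_t|\psi|^2\ge ct^2. \tag{23}$$
The last bound uses $f(0)=1$, the mean value inequality, and the fact that $h$ is bounded above near $0$.

Take $r=At^{-1/b}$ with $A$ large and fixed. Then (23) gives $E_1\le-c't^{2/b}$.

**(b)** We may assume $\alpha>0$. Choose $\gamma<b<\beta$, and centre the discs at distinct Lebesgue points $x_0,\dots,x_k$ of $F(\cdot,1)$.

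Consider the $(k+1)$-dimensional space of functions $\psi=\zeta(z/r)p(z)e^{-h}$, where $p$ is a polynomial in $z$ of degree at most $k$. Normalize by $\sum_i|p(x_i)|^2=1$. Since $b<\alpha-k$, assumption (1) gives
$$|p|^2e^{-2h}\le C(1+|z|)^{-2b}.$$
Hence (23) holds uniformly in $p$, its last bound coming from the mean value inequality at the points $x_i$. The same choice of $r$ and the min–max principle give $E_{k+1}\le-c't^{2/b}$. ∎
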